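\documentclass{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label=(\arabic*)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\calC}{\mathcal{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\defeq}{\coloneqq}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\title{Reconstructing characteristic polynomials\\ from smaller induced subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

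\begin{document}
\maketitle

\begin{abstract}
Tutte showed in the 1970s that the characteristic polynomial of an $n$-vertex graph is determined by the multiset of its induced subgraphs on $n-1$ vertices. We prove that, for every sufficiently large graph, the induced subgraphs on $n-\lfloor n/\log^4 n\rfloor$ vertices suffice. The number of deleted vertices is optimal up to the logarithmic factor. For regular graphs and for graphs of bounded average degree, a constant fraction of the vertices may be deleted. We also prove that the numbers of Hamilton cycles and of spanning trees of every large graph are determined by its induced subgraphs on $n-2$ vertices. The proof is arithmetic: a discrepancy between two characteristic polynomials would be divisible by so many prime powers that it would violate Hadamard's inequality.
\end{abstract}

\section{Introduction}\label{sec:intro}

The Reconstruction Conjecture of Kelly~\cite{Kelly} and Ulam~\cite{Ulam} asserts that a graph on $n\ge 3$ vertices can be recovered from its unlabeled induced subgraphs on $n-1$ vertices. A companion conjecture, due to Kelly and formulated by Manvel~\cite{Manvel}, says that for every fixed $\ell$ the induced subgraphs on $n-\ell$ vertices suffice once $n$ is large. Both are open. N\'ydl~\cite{Nydl} showed that $\ell$ cannot be a fixed positive fraction of $n$. We refer to Kostochka and West~\cite{KW} for a survey.

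Much of the evidence for these conjectures comes from the reconstruction of individual parameters. To discuss it, we use the following notions.

\begin{definition}
Let $G$ be a simple graph with adjacency matrix $A$. Its \emph{characteristic polynomial} is $\chi(G,x)\defeq\det(xI-A)$. We write $\calC(G,t)$ for the multiset of isomorphism types of its $t$-vertex induced subgraphs. A parameter of $G$ is \emph{determined from} $\calC(G,t)$ if it takes the same value on every graph $H$ with $|V(H)|=|V(G)|$ and $\calC(H,t)=\calC(G,t)$.
\end{definition}

Parameters that count spanning structures are of particular interest, since no proper induced subgraph contains such a structure. The classical theorem about them is due to Tutte.

\begin{theorem}[Tutte~\cite{Tutte}]\label{thm:tutte}
Let $G$ be a graph on $n\ge3$ vertices. Then $\chi(G,x)$, the number of Hamilton cycles and the number of spanning trees of $G$ are determined from $\calC(G,n-1)$.
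\end{theorem}

Some other parameters are known to be determined by much smaller subgraphs. Godsil~\cite{Godsil} recovered the matching polynomial from $\calC(G,\lfloor n/2\rfloor+1)$, and Kim and Lee~\cite{KL} extended this to hypergraph matchings and graph tilings. Groenland, Johnston, Scott and Tan~\cite{GJST} recovered connectedness from $\calC(G,t)$ for $t\ge 9n/10$, and the degree sequence for $t\ge\sqrt{2n\log(2n)}$. The arguments for matchings and tilings depend on these structures having many components. Kim and Lee suggested that connected spanning structures can also be counted from small subgraphs, and conjectured this for Hamilton cycles.

The characteristic polynomial is a natural test of this idea. It agrees with the matching polynomial on forests, but in general its last coefficients involve spanning and nearly spanning cycles. Hagos~\cite{Hagos} showed that it is determined by the characteristic polynomials of the graphs $G-v$ and their complements. Spier~\cite{Spier} showed that about two thirds of the coefficients of these polynomials suffice when the walk matrix of $G$ has rank at least $\lfloor (n-1)/3\rfloor$. Both results use information attached to the individual subgraphs $G-v$. We know of no published extension of any part of Theorem~\ref{thm:tutte} to $\calC(G,n-2)$ for general graphs.

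Our main theorem allows an almost linear number of vertices to be deleted, with no assumption on the graph.

\begin{theorem}\label{thm:main}
There is $n_0$ such that the following holds. If $G$ is a graph on $n\ge n_0$ vertices and $\ell\le n/\log^4 n$, then $\chi(G,x)$ is determined from $\calC(G,n-\ell)$.
\end{theorem}

The bound on $\ell$ is best possible up to the logarithmic factor. Indeed, the path $P_n$ and the disjoint union $C_{\lceil n/2\rceil+1}\cup P_{\lfloor n/2\rfloor-1}$ have the same induced subgraphs on $\lfloor n/2\rfloor$ vertices~\cite{SW}, and only the latter has the eigenvalue $2$. For two broad classes we remove the logarithm.

\begin{theorem}\label{thm:linear}
There is an absolute constant $c>0$ with the following property. Let $G$ be an $n$-vertex graph with average degree $d$ and with $k$ distinct vertex degrees. If
\[
\ell\le \frac{cn}{\min\{d+1,\;k^2\}},
\]
then $\chi(G,x)$ is determined from $\calC(G,n-\ell)$.
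\end{theorem}

Regularity and the degree are determined from $\calC(G,3)$, and a $d$-regular graph has $\chi'(G,d)/n$ spanning trees. Hence regular graphs have a connected spanning structure that behaves as Kim and Lee suggested.

\begin{corollary}
There is $c>0$ such that the number of spanning trees of every $n$-vertex regular graph $G$ is determined from $\calC(G,n-\lfloor cn\rfloor)$.
\end{corollary}

For general graphs, our method also improves the other two parts of Theorem~\ref{thm:tutte}.

\begin{theorem}\label{thm:two}
For all sufficiently large $n$, the numbers of Hamilton cycles and of spanning trees of an $n$-vertex graph $G$ are determined from $\calC(G,n-2)$.
\end{theorem}

We outline the proof of Theorem~\ref{thm:main}. Suppose that $\calC(G,n-\ell)=\calC(H,n-\ell)$ and that $\chi(G,x)-\chi(H,x)$ has leading coefficient $\delta\ne0$. Then $\pm\delta/2$ is a coefficient of a multivariate polynomial that refines the difference between the numbers of matchings of $G$ and $H$. Reducing this polynomial modulo a prime $p$, we show that $\delta$ is divisible by roughly $p^{n/p}$ whenever $p$ is small compared with $\sqrt{n/\ell}$. The same polynomial shows that $G$ and $H$ are distinguished by a multigraph with a small vertex cover. This forces most rows of each adjacency matrix to be close to other rows, and then $\delta$ is too small to have all those divisors.

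\paragraph{Organization.}
Notation and standard facts are collected in \S\ref{sec:prelim}. In \S\ref{sec:interplay} we introduce the multivariate polynomial and prove the divisibility statement. In \S\ref{sec:det} we prove the upper bound on determinants. Theorems~\ref{thm:main} and~\ref{thm:linear} are deduced in \S\ref{sec:proof}, and Theorem~\ref{thm:two} in \S\ref{sec:two}. We discuss what remains open in \S\ref{sec:concluding}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations and terminologies}

Logarithms are natural unless a base is shown, and $\nu_p$ denotes the $p$-adic valuation on $\mathbb Q$. All implicit constants are absolute. Graphs are simple, while multigraphs may have loops and parallel edges. A loop contributes $2$ to the degree. The cycles $C_1$ and $C_2$ are a loop and a pair of parallel edges.

For a multigraph $F$ and a graph $G$, let $\hom(F,G)$ be the number of maps $V(F)\to V(G)$ that send the ends of every edge to adjacent vertices. Let $\inj(F,G)$ be the number of injective such maps. Thus $\hom(C_j,G)=\tr A^j$. For a partition $\pi$ of $V(F)$, the multigraph $F/\pi$ is obtained by identifying each block to a vertex and keeping all edges. M\"obius inversion on the partition lattice gives
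\begin{equation}\label{eq:mobius}
\inj(F,G)=\sum_\pi\mu(\pi)\hom(F/\pi,G),\qquad \mu(\pi)\defeq\prod_{B\in\pi}(-1)^{|B|-1}(|B|-1)!.
\end{equation}

Suppose that $F$ has no isolated vertices. Its \emph{core} $S$ consists of the vertices of degree at least $2$ and the vertices of the components isomorphic to $K_2$. Every other vertex is a leaf with its neighbor in $S$. If $v\in S$ has $a_v$ neighbors outside $S$, then
\begin{equation}\label{eq:core}
\hom(F,G)=\sum_{\varphi}\prod_{v\in S}\deg_G(\varphi(v))^{a_v},
\end{equation}
where $\varphi$ ranges over the homomorphisms from $F[S]$ to $G$.

\subsection{Graphs with the same induced subgraphs}

We call $(G,H)$ an \emph{$(n,\ell)$-pair} if $G$ and $H$ are $n$-vertex graphs, $1\le\ell\le n/2$, and $\calC(G,n-\ell)=\calC(H,n-\ell)$. From now on $(G,H)$ is such a pair, and we write
\[
\Delta(F)\defeq\hom(F,G)-\hom(F,H),\qquad r\defeq13\sqrt{\ell n}.
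\]
The following lemma holds because every $j$-set of vertices lies in exactly $\binom{n-j}{\ell}$ sets of size $n-\ell$.

\begin{lemma}[Kelly~\cite{Kelly}]\label{lem:kelly}
We have $\calC(G,j)=\calC(H,j)$ for all $j\le n-\ell$.\qed
\end{lemma}

\begin{lemma}\label{lem:window}
Let $F$ be a multigraph.
\begin{enumerate}
\item If every component of $F$ has at most $n-\ell$ vertices, then $\Delta(F)=0$.
\item Suppose that $F$ has at most $n$ edges and no isolated vertices, and that $\Delta(F)\ne0$. Then $F$ has at most $\ell+1$ components and $n-\ell+1\le|V(F)|\le n+\ell+1$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:window}]
Homomorphism counts are multiplicative over components, so for (1) we may assume that $F$ is connected. Now group the homomorphisms by their image and apply Lemma~\ref{lem:kelly}.

In (2), some component has at least $n-\ell+1$ vertices by (1), and hence at least $n-\ell$ edges. At most $\ell$ edges remain, so there are at most $\ell$ other components. Finally, the number of vertices is at most the number of edges plus the number of components.
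\end{proof}

\section{Interplay between matchings and eigenvalues}\label{sec:interplay}

Let $y_1,y_2,\ldots$ be variables. A monomial $\prod y_j^{a_j}$ has \emph{degree} $\sum a_j$ and \emph{weight} $\sum ja_j$. We call $\sum_{j\ge2}a_j$ its \emph{inner degree}.

\begin{definition}
Let $1\le m\le n$, and let $M$ be the graph consisting of $m$ disjoint edges. Define
\[
Z_m(G)\defeq\frac1{2^m m!}\sum_\pi\mu(\pi)\hom(M/\pi,G)\prod_{B\in\pi}y_{|B|},
\qquad \Phi_m\defeq Z_m(G)-Z_m(H),
\]
where $\pi$ ranges over the partitions of $V(M)$.
\end{definition}

By \eqref{eq:mobius}, setting every $y_j=1$ in $Z_m(G)$ gives the number of $m$-edge matchings of $G$. The polynomial itself is the usual cumulant expansion of a moment of the quadratic form of $G$.

The automorphism group $\Gamma$ of $M$ has order $2^m m!$. Its orbits on partitions correspond to the isomorphism types of $m$-edge multigraphs without isolated vertices. Writing $\Gamma_\pi$ for the stabilizer of $\pi$ and summing over orbit representatives, we obtain
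\begin{equation}\label{eq:orbits}
\Phi_m=\sum_{[\pi]}\frac{\mu(\pi)\,\Delta(M/\pi)}{|\Gamma_\pi|}\prod_{B\in\pi}y_{|B|}.
\end{equation}
The block sizes of $\pi$ are the vertex degrees of $M/\pi$. By Lemma~\ref{lem:window}, every monomial of $\Phi_m$ has weight $2m$ and degree in $[n-\ell+1,\,n+\ell+1]$.

\begin{lemma}\label{lem:delta}
Suppose that $\chi(G,x)-\chi(H,x)$ has leading term $\delta x^{n-m}$ with $\delta\ne0$. Then the coefficient of $y_2^m$ in $\Phi_m$ is $\pm\delta/2$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:delta}]
Newton's identities give $\Delta(C_j)=0$ for $j<m$ and $\Delta(C_m)=-m\delta$. A $2$-regular multigraph is a disjoint union of cycles, so only $C_m$ contributes to this coefficient in \eqref{eq:orbits}. Its stabilizer has order $2m$, and $\mu(\pi)=\pm1$.
\end{proof}

The number of vertices of $G$ constrains $Z_m(G)$ through the following quantity.

\begin{definition}
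Let $\F$ be a field. The \emph{height} of $\Phi\in\F[y_1,y_2,\ldots]$ is
\[
\hgt\Phi\defeq\deg_z\Phi(y_1+z,\;y_2+z^2,\;y_3+z^3,\ldots).
\]
\end{definition}

Height is additive on products, the height of a sum is at most the largest height of a summand, and $\hgt y_j=j$.

\begin{lemma}\label{lem:height}
We have $\hgt\Phi_m\le n$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:height}]
Let $\theta(\xi)\defeq\exp\bigl(\sum_{j\ge1}(-1)^{j-1}y_j\xi^j/j\bigr)$. By the exponential formula, the derivative $\theta^{(i)}(0)$ is the sum of $\mu(\pi)\prod_{B\in\pi}y_{|B|}$ over the partitions $\pi$ of an $i$-set. A homomorphism from $M/\pi$ is the same thing as a homomorphism from $M$ that is constant on the blocks of $\pi$. Therefore
\[
2^m m!\,Z_m(G)=\sum_{\varphi\colon M\to G}\ \prod_{v\in V(G)}\theta^{(|\varphi^{-1}(v)|)}(0).
\]
The substitution $y_j\mapsto y_j+z^j$ multiplies $\theta(\xi)$ by $1+z\xi$. So each of the $n$ factors has height at most $1$. The same argument applies to $H$.
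\end{proof}

We next show that a polynomial whose height is close to the degrees of all its monomials has a monomial of small inner degree. We will need this in positive characteristic. We begin with the homogeneous case.

\begin{lemma}\label{lem:homogeneous}
Let $\F$ be a field, and let $\Psi\in\F[y_1,y_2,\ldots]$ be nonzero and homogeneous of degree $s$. Then $\Psi$ has a monomial of inner degree at most $\hgt\Psi-s$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:homogeneous}]
Put $x_j\defeq y_{j+1}/y_1$ and $Y\defeq\sum_{j\ge1}y_j\xi^{j-1}$. Define $u_1,u_2,\ldots$ by
\[
1+\sum_{j\ge1}u_j\xi^j=\Bigl(1+\sum_{j\ge1}x_j\xi^j\Bigr)^{-1}=\frac{y_1}{Y}.
\]
This is an invertible polynomial change of variables, and $u_j$ equals $-x_j$ plus terms of degree at least $2$ in the $x_i$. Write
\[
\Psi=y_1^sP(x_1,x_2,\ldots)=y_1^sQ(u_1,u_2,\ldots).
\]
The least degree of a monomial is the same in $P$ and in $Q$, and it equals the least inner degree of a monomial of $\Psi$. So it suffices to show that $\hgt\Psi=s+R$, where $R\defeq\deg Q$.

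Let $\varepsilon\defeq1/z$. We work with formal Laurent series in $\varepsilon$ over $\F[y_1,y_2,\ldots]$, where $y_1+z$ is invertible. The substitution $y_j\mapsto y_j+z^j$ takes $y_1/Y$ to
\[
\frac{y_1+z}{Y+z/(1-z\xi)}=z\cdot\frac{(1+\varepsilon y_1)(\varepsilon-\xi)}{1+(\varepsilon-\xi)Y}.
\]
The last fraction is a power series in $\varepsilon$ and $\xi$. Hence $u_j$ is taken to $z(w_j+O(\varepsilon))$, where
\[
\sum_{j\ge1}w_j\xi^j=\frac{-\xi}{1-\xi Y}.
\]
Here $w_1=-1$, and for $j\ge2$ the coefficient $w_j$ is $-y_{j-1}$ plus a polynomial in $y_1,\ldots,y_{j-2}$. In particular, $w_2,w_3,\ldots$ are algebraically independent over $\F$.

Let $Q_R$ be the homogeneous part of $Q$ of degree $R$. As $Q_R$ is homogeneous and nonzero, it stays nonzero when its first variable is set to $-1$. Thus $Q_R(w_1,w_2,\ldots)\ne0$. The substitution takes $\Psi$ to $z^{s+R}\bigl(Q_R(w_1,w_2,\ldots)+O(\varepsilon)\bigr)$, which proves the claim.
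\end{proof}

\begin{lemma}\label{lem:inner}
Let $\F$ be a field, and let $\Phi\in\F[y_1,y_2,\ldots]$ be nonzero with $\hgt\Phi\le n$. Suppose that every monomial of $\Phi$ has weight at most $2n$ and degree in $[n-\ell+1,\,n+\ell+1]$. Then $\Phi$ has a monomial of inner degree at most $9\sqrt{\ell n}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:inner}]
The Hasse derivatives of a polynomial $f$ are defined by $f(y+y')=\sum_a(\partial^{[a]}f)(y)\,(y')^a$, where $a$ ranges over exponent vectors. Since translations commute, $\hgt\partial^{[a]}f\le\hgt f$.

Let $T\defeq\lceil\sqrt{n/\ell}\,\rceil$, and call $y_j$ \emph{large} if $j>T$. Regard $\Phi$ as a polynomial in the large variables. Choose a monomial $y^a$ in these variables, of the greatest possible degree $q$, whose coefficient $\Psi\in\F[y_1,\ldots,y_T]$ is nonzero. The bound on the weight gives $q\le2n/T$. By the maximality of $q$ we have $\Psi=\partial^{[a]}\Phi$, so $\hgt\Psi\le n$.

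Let $L\defeq n-\ell+1-q$, and write $\Psi=\sum_{i=0}^{h}\Psi_i$, where $\Psi_i$ is homogeneous of degree $L+i$, $\Psi_h\ne0$ and $h\le2\ell$. For a new variable $\lambda$ we have
\[
\sum_{i=0}^h(1+\lambda)^i\Psi_i=(1+\lambda)^{-L}\,\Psi(y+\lambda y)=(1+\lambda)^{-L}\sum_b\lambda^{|b|}\,y^b\,\partial^{[b]}\Psi,
\]
where $|b|$ is the sum of the entries of $b$. Comparing the coefficients of $\lambda^h$ expresses $\Psi_h$ as a linear combination of polynomials $y^b\partial^{[b]}\Psi$ with $|b|\le h$. These involve only $y_1,\ldots,y_T$, so $\hgt\Psi_h\le n+2\ell T$.

By Lemma~\ref{lem:homogeneous}, $\Psi_h$ has a monomial of inner degree at most $n+2\ell T-L\le\ell+q+2\ell T$. Its product with $y^a$ is a monomial of $\Phi$ of inner degree at most
\[
\ell+2q+2\ell T\le\ell+\frac{4n}{T}+2\ell T\le9\sqrt{\ell n}.\qedhere
\]
\end{proof}

A monomial of small inner degree corresponds to multigraphs that consist mostly of leaves. Permuting these leaves produces large factorials, and this is the source of divisibility.

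\begin{proposition}\label{prop:divisible}
There is an absolute constant $c_0>0$ such that the following hold whenever $m\le n$ and $\Phi_m\ne0$.
\begin{enumerate}
\item Some multigraph $F$ without isolated vertices has $\Delta(F)\ne0$ and a core of size at most $r$.
\item If a nonzero integer $N$ is an integer multiple of a coefficient of $\Phi_m$, then $|N|\ge(c_0n/\ell)^{n/2}$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:divisible}]
Fix a prime $p$, and let $\nu$ be the least $p$-adic valuation of a coefficient of $\Phi_m$. The reduction of $p^{-\nu}\Phi_m$ modulo $p$ is nonzero, and reduction does not increase the height. By Lemmas~\ref{lem:height} and~\ref{lem:inner}, some monomial of inner degree at most $9\sqrt{\ell n}$ has a coefficient of valuation exactly $\nu$ in $\Phi_m$.

Hence some term of \eqref{eq:orbits} that contributes to this monomial has valuation at most $\nu$. Let $F=M/\pi$ be its multigraph, let $S$ be the core of $F$, and let $s\defeq|S|$. Since $\Delta(F)\ne0$, Lemma~\ref{lem:window} gives
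\[
s\le9\sqrt{\ell n}+2(\ell+1)\le r.
\]
This proves (1). For (2), we bound the valuation of this term from below.

First consider $\Delta(F)$. Every power of $x$ is an integer combination of the polynomials $b!\binom xb$. By \eqref{eq:core}, $\Delta(F)$ is therefore an integer combination of the numbers
\[
\bigl(N_b(G)-N_b(H)\bigr)\prod_{v\in S}b_v!,\qquad\text{where }N_b(G)\defeq\sum_{\varphi\colon F[S]\to G}\ \prod_{v\in S}\binom{\deg_G(\varphi(v))}{b_v}
\]
and $b=(b_v)_{v\in S}$ is a vector of nonnegative integers. The integer $N_b(G)$ is a rational combination, independent of $G$, of homomorphism counts from multigraphs with at most $s+|b|$ vertices. So only vectors with $|b|>n-\ell-s$ contribute. Since $\nu_p(b_v!)\ge b_v/p-1$, we get
\begin{equation}\label{eq:val1}
\nu_p(\Delta(F))\ge\frac{n-\ell-s}{p}-s\ge\frac np-2r.
\end{equation}

Next consider $\mu(\pi)/|\Gamma_\pi|$. Let $d_v$ be the degree of $v$ in $F$. The group $\Gamma_\pi$ permutes the blocks of $\pi$ that belong to $S$. It acts faithfully on their union, because every edge of $M$ meets this union. Hence $|\Gamma_\pi|$ divides $s!\prod_{v\in S}d_v!$, while $|\mu(\pi)|=\prod_{v\in S}(d_v-1)!$. Every positive integer $d$ satisfies $\nu_p(d)\le1+d/p^2$, and $\sum_v d_v\le2n$. Thus
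\begin{equation}\label{eq:val2}
\nu_p\Bigl(\frac{\mu(\pi)}{|\Gamma_\pi|}\Bigr)\ge-\nu_p(s!)-\sum_{v\in S}\nu_p(d_v)\ge-2r-\frac{2n}{p^2}.
\end{equation}

By \eqref{eq:val1} and \eqref{eq:val2}, we have $\nu_p(N)\ge\nu\ge n/p-2n/p^2-4r$ for every prime $p$. Let $X\defeq\sqrt{n/\ell}$, so that $rX=13n$. The estimates of Mertens and Chebyshev state that $\sum_{p\le X}(\log p)/p=\log X+O(1)$ and $\sum_{p\le X}\log p=O(X)$. As $N$ is a nonzero integer, we conclude that
\[
\log|N|\ge\sum_{p\le X}\Bigl(\frac np-\frac{2n}{p^2}-4r\Bigr)\log p\ge n\log X-O(n).\qedhere
\]
\end{proof}

\section{Neighborhoods and determinants}\label{sec:det}

The determinant of a dense adjacency matrix can be as large as $n^{(1/2-o(1))n}$. For dense graphs we therefore need a much better upper bound before Proposition~\ref{prop:divisible}(2) becomes useful. We obtain it from part (1) of the same proposition.

\begin{definition}
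Let $\mathbf v=(v_1,\ldots,v_t)$ be a tuple of vertices of $G$, with repetitions allowed. The \emph{type} of $w\in V(G)$ records, for each $i$, whether $w$ is equal to $v_i$, adjacent to $v_i$, or neither. The \emph{profile} of $\mathbf v$ is the vector $\alpha$, indexed by the $3^t$ types, in which $\alpha_\tau$ is the number of vertices of type $\tau$. We call $t$ the \emph{length} of $\alpha$. Profiles in $H$ are defined in the same way. A profile is \emph{unbalanced} if $G$ and $H$ have different numbers of tuples with that profile.
\end{definition}

Every profile has $|\alpha|=n$, and $|\supp\alpha|$ is the number of types that occur. The next lemma adapts the inclusion--exclusion and counting arguments that Lov\'asz~\cite{Lovasz}, M\"uller~\cite{Muller} and Nash-Williams~\cite{NW} used for edge reconstruction.

\begin{lemma}\label{lem:profile}
If $n\ge40$, then every unbalanced profile $\alpha$ of length $t\ge1$ satisfies $|\supp\alpha|\le2\ell+4t\log n$.
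\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:profile}]
For a profile $\beta$ of length $t$, let $f(\beta)$ be its number of tuples in $G$ minus its number of tuples in $H$. At most $2n^t$ profiles have $f(\beta)\ne0$. For a vector $a$ of nonnegative integers indexed by types, put
\[
\widehat f(a)\defeq\sum_\beta f(\beta)\prod_\tau\binom{\beta_\tau}{a_\tau}.
\]
This is the difference, between $G$ and $H$, of the numbers of pairs $(\mathbf v,W)$ in which the vertex set $W$ has exactly $a_\tau$ vertices of each type $\tau$. Such a pair involves at most $t+|a|$ vertices. Let $e\defeq\ell+t$. By Lemma~\ref{lem:kelly}, $\widehat f(a)=0$ whenever $|a|\le n-e$.

All profiles have the same sum, so $\widehat f(\alpha)=f(\alpha)\ne0$. Choose a coordinatewise minimal $a\le\alpha$ with $\widehat f(a)\ne0$, and let $U\defeq\supp a$. Then $|a|>n-e$, and so $|\supp\alpha|\le|U|+e$.

For $K\subseteq U$, define
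\[
g_K(\beta)\defeq\prod_{\tau\in U\setminus K}\binom{\beta_\tau}{a_\tau}\ \prod_{\tau\in K}\left[\binom{\beta_\tau}{a_\tau}-\frac1{a_\tau}\binom{\beta_\tau}{a_\tau-1}\right].
\]
Expanding and using the minimality of $a$, we get $\sum_\beta f(\beta)g_K(\beta)=\widehat f(a)\ne0$. Hence for each $K$ some unbalanced $\beta$ has $g_K(\beta)\ne0$.

We now count how many sets $K$ a single $\beta$ can serve. The expression in square brackets equals $\binom{\beta_\tau}{a_\tau-1}(\beta_\tau-a_\tau)/a_\tau$. So $g_K(\beta)\ne0$ implies that $\beta_\tau\ge a_\tau-1$ for all $\tau\in U$ and that $U^-\subseteq K\subseteq U^-\cup U^+$, where
\[
U^-\defeq\{\tau\in U:\beta_\tau=a_\tau-1\},\qquad U^+\defeq\{\tau\in U:\beta_\tau>a_\tau\}.
\]
In this case $n=|\beta|\ge|a|+|U^+|-|U^-|$. Therefore $|U^+|\le|U^-|+e$, which gives $|U^+|\le(|U|+e)/2$. It follows that $\beta$ serves at most $2^{(|U|+e)/2}$ sets $K$, and so
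\[
2^{|U|}\le2n^t\cdot2^{(|U|+e)/2}.
\]
Thus $|\supp\alpha|\le2e+2\log_2(2n^t)\le2\ell+4t\log n$.
\end{proof}

A single short unbalanced profile restricts all profiles, including the balanced ones.

\begin{lemma}\label{lem:types}
Suppose that $n\ge40$ and $\Phi_m\ne0$ for some $m\le n$. Then the profile $\beta$ of every $t$-tuple in $G$ or in $H$ satisfies $|\supp\beta|\le2\ell+4(t+r)\log n$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:types}]
Take $F$ from Proposition~\ref{prop:divisible}(1), with a core of size $s\le r$. The profile of a tuple determines the adjacencies among its entries and their degrees. So \eqref{eq:core} expresses $\hom(F,G)$ as the sum, over all $s$-tuples, of a fixed function of the profile. Since $\Delta(F)\ne0$, there is an unbalanced profile $\alpha$ of length $s$.

If $\beta$ is unbalanced, we apply Lemma~\ref{lem:profile} to it. Otherwise $G$ and $H$ have the same positive number of tuples with profile $\beta$. They then have different numbers of $(s+t)$-tuples whose first $s$ entries have profile $\alpha$ and whose last $t$ entries have profile $\beta$. The profile of an $(s+t)$-tuple determines the profiles of these two parts. Hence one of these tuples has an unbalanced profile. It has at least $|\supp\beta|$ types, and Lemma~\ref{lem:profile} applies to it.
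\end{proof}

We now pass from few types to closely spaced rows. This step uses the standard random sampling bound for packings in set systems, which goes back to Dudley~\cite{Dudley}; see also Chazelle and Welzl~\cite{CW}.

\begin{proposition}\label{prop:det}
There is an absolute constant $C$ with the following property. Suppose that $n\ge40$, that $\ell\le n/\log^4n$, and that $\Phi_m\ne0$ for some $m\le n$. Then every induced subgraph $G'$ of $G$ or of $H$ satisfies
\[
|\chi(G',z)|\le(C\log n)^n\qquad\text{for all $z\in\mathbb C$ with $|z|=1$.}
\]
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:det}]
Let $A'$ be the adjacency matrix of $G'$. In this proof, the distance between two vertices is the Hamming distance between their rows in $A'$. Order the vertices as $v_1,v_2,\ldots$ by always choosing a remaining vertex whose distance to the nearest chosen vertex is largest. For $j\ge2$, let $\rho_j$ be this distance for $v_j$. The sequence $\rho_j$ is nonincreasing, so $v_1,\ldots,v_j$ are pairwise at distance at least $\rho_j$.

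Let $j_0\defeq4\ell+8r\log n$. Since $r\le13n/\log^2n$, we have $j_0=O(n/\log n)$. We claim that
\begin{equation}\label{eq:rho}
\rho_j\le\frac{24\,n\log^2n}{j}\qquad\text{for all }j>j_0.
\end{equation}
We may assume that $\rho_j>0$. Sample $t\defeq\lceil2n\log n/\rho_j\rceil\le3n\log n/\rho_j$ vertices of $G'$ independently and uniformly. The rows of two given vertices among $v_1,\ldots,v_j$ agree on the sample with probability at most $e^{-t\rho_j/n}\le n^{-2}$. So for some $t$-tuple these $j$ vertices have distinct types. Lemma~\ref{lem:types} gives
\[
j\le\frac{j_0}2+\frac{12\,n\log^2n}{\rho_j},
\]
and \eqref{eq:rho} follows.

In the matrix $zI-A'$, subtract from the row of each $v_j$ with $j\ge2$ the original row of a nearest earlier vertex. This is multiplication by a unitriangular matrix, so the determinant is unchanged. The new row of $v_j$ has Euclidean norm at most $\sqrt2+\sqrt{\rho_j}$. Thus every row has norm at most $3\sqrt n$, and by \eqref{eq:rho} each row with $j>j_0$ has norm at most $7\sqrt{n/j}\,\log n$. Hadamard's inequality and $n^n/n!\le e^n$ yield
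\[
|\chi(G',z)|\le(3\sqrt n)^{j_0}\prod_{j=1}^n7\sqrt{n/j}\,\log n\le e^{O(n)}(\log n)^n.\qedhere
\]
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:linear}}\label{sec:proof}

Both theorems are trivial for $\ell=0$. Suppose that $(G,H)$ is an $(n,\ell)$-pair and that $\chi(G,x)-\chi(H,x)$ has leading term $\delta x^{n-m}$ with $\delta\ne0$. By Lemma~\ref{lem:delta} we have $\Phi_m\ne0$. A coefficient of a polynomial is bounded by its maximum modulus on the unit circle. So Lemma~\ref{lem:delta} and Proposition~\ref{prop:divisible}(2) give
\begin{equation}\label{eq:squeeze}
\Bigl(\frac{c_0n}{\ell}\Bigr)^{n/2}\le|\delta|\le\max_{|z|=1}\bigl(|\chi(G,z)|+|\chi(H,z)|\bigr).
\end{equation}
We derive a contradiction under the hypotheses of each theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\ell\le n/\log^4n$, then \eqref{eq:squeeze} and Proposition~\ref{prop:det} give
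\[
\bigl(\sqrt{c_0}\,\log^2n\bigr)^n\le2(C\log n)^n.
\]
This is false for all sufficiently large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Take $c\defeq\min\{c_0/4,\,26^{-2}\}$. Since $1\le\ell\le cn$, we have $n-\ell\ge2$, so $H$ also has average degree $d$.

First suppose that $\ell\le cn/(d+1)$. For $|z|=1$, Hadamard's inequality and the AM--GM inequality give
\[
|\chi(G,z)|\le\prod_{v}\sqrt{1+\deg_G(v)}\le(d+1)^{n/2},
\]
and likewise for $H$. Then \eqref{eq:squeeze} gives $2^n(d+1)^{n/2}\le2(d+1)^{n/2}$, a contradiction.

Now suppose that $\ell\le cn/k^2$. Then $2k+1\le kr\le n/2\le n-\ell$. Let $g$ be the monic polynomial of degree $k$ whose roots are the degrees of $G$. The sum $\sum_vg(\deg v)^2$ is a linear combination of homomorphism counts from stars with at most $2k+1$ vertices. It vanishes for $G$, hence for $H$. So $g$ also vanishes on the degrees of $H$.

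Take $F$ from Proposition~\ref{prop:divisible}(1). In \eqref{eq:core}, for both $G$ and $H$, we may replace each power $x^{a_v}$ by its remainder modulo $g$. This expresses $\Delta(F)$ as a linear combination of numbers $\Delta(F')$ with $|V(F')|\le kr\le n-\ell$. Thus $\Delta(F)=0$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:two}}\label{sec:two}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $(G,H)$ be an $(n,2)$-pair with $n$ large. By Theorem~\ref{thm:main}, the two graphs have a common characteristic polynomial $\chi(x)$. In particular, $\Delta(C_j)=0$ for all $j$.

We first treat Hamilton cycles. For $a,b\ge1$, let $B_{a,b}$ be the multigraph obtained from $C_a$ and $C_b$ by identifying one vertex of each. It has $a+b-1$ vertices. Put
\[
\omega\defeq\sum_{a=1}^{n-1}\Delta(B_{a,n-a}).
\]
Apply \eqref{eq:mobius} to $C_n$. Partitions with at most $n-2$ blocks contribute equally for $G$ and $H$, so
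\[
\inj(C_n,G)-\inj(C_n,H)=\Delta(C_n)-\frac n2\,\omega=-\frac n2\,\omega.
\]
It suffices to show that $\omega=0$. Suppose otherwise.

Consider the coefficient of $y_4y_2^{n-2}$ in $\Phi_n$. The relevant multigraphs have $n-1$ vertices, so only the connected ones contribute. These are the $B_{a,n-a}$. The stabilizer has order $4$ if $a\ne n-a$ and order $8$ if $a=n-a$, and $\mu(\pi)=6(-1)^{n-1}$. Hence the coefficient is $\pm3\omega/4$. It follows that $\Phi_n\ne0$, and Proposition~\ref{prop:divisible}(2) gives $3|\omega|\ge(c_0n/2)^{n/2}$.

For an upper bound, recall that $\chi(G-v,x)/\chi(x)=\sum_{a\ge0}(A^a)_{vv}\,x^{-a-1}$ by Cramer's rule. Square this identity and sum over $v$. The sum $\sum_v(A^a)_{vv}(A^b)_{vv}$ is a trace if $ab=0$, and is $\hom(B_{a,b},G)$ otherwise. It is the same for $G$ and $H$ if $ab=0$ or $a+b<n$. Therefore
\[
\sum_{v\in V(G)}\chi(G-v,x)^2-\sum_{v\in V(H)}\chi(H-v,x)^2=\chi(x)^2\bigl(\omega x^{-n-2}+\text{lower powers of }x\bigr).
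\]
So $\omega$ is the coefficient of $x^{n-2}$ on the left-hand side. Proposition~\ref{prop:det} gives $|\omega|\le2n(C\log n)^{2n}$. This contradicts the lower bound when $n$ is large.

We turn to spanning trees, using an inclusion--exclusion argument in the manner of Whitney~\cite{Whitney}. For a graph $F$ without isolated vertices, let $w(F)$ be the sum of $(-1)^{|\mathcal K|}$ over all sets $\mathcal K$ of cycles whose union is $F$. The empty graph has $w=1$. A spanning tree is a set of $n-1$ edges containing no cycle, so the number of spanning trees of $G$ is
\[
\sum_{F\subseteq G}w(F)\binom{|E(G)|-|E(F)|}{n-1-|E(F)|}.
\]
Here $F$ ranges over the subgraphs that are unions of cycles and have at most $n-1$ edges. Since $|E(G)|=|E(H)|$, it remains to check that $\inj(F,G)=\inj(F,H)$ for each such $F$.

The \emph{rank} of a multigraph is its number of vertices minus its number of components. It does not increase when vertices are identified. Unless $F\cong C_{n-1}$, the rank of $F$ is at most $n-3$. Then every component of every $F/\pi$ has at most $n-2$ vertices, so $\Delta(F/\pi)=0$. If $F\cong C_{n-1}$, then $\Delta(F)=0$ and every proper quotient of $F$ has at most $n-2$ vertices. In both cases \eqref{eq:mobius} completes the proof.
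\end{proof}

\section{Concluding remarks}\label{sec:concluding}

We have shown that Tutte's reconstruction of the characteristic polynomial survives the deletion of $n/\log^4n$ vertices. Theorem~\ref{thm:main} applies equally to the complement of $G$. Consequently, every large graph that is determined by its spectrum together with the spectrum of its complement is itself determined from $\calC(G,n-\lfloor n/\log^4n\rfloor)$.

We did not reach a linear number of deleted vertices for all graphs. Proposition~\ref{prop:divisible} involves no logarithmic loss, and the logarithms enter only through \S\ref{sec:det}. In view of Theorem~\ref{thm:linear}, we expect that they can be removed.

\begin{conjecture}
There is $c>0$ such that $\chi(G,x)$ is determined from $\calC(G,n-\lfloor cn\rfloor)$ for every $n$-vertex graph $G$.
\end{conjecture}

Theorem~\ref{thm:two} does not decide the conjecture of Kim and Lee, which concerns the deletion of linearly many vertices. The limitation is that $\Phi_m$ adds together all multigraphs with the same degree sequence. Already for $\ell=3$, formula \eqref{eq:mobius} for $C_n$ involves different multigraphs with two vertices of degree $4$, with weights that are not proportional to those in \eqref{eq:orbits}.

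\begin{problem}
Let $\ell\ge3$ be fixed and let $n$ be large. Are the number of Hamilton cycles and the number of spanning trees of every $n$-vertex graph $G$ determined from $\calC(G,n-\ell)$?
\end{problem}

\end{document}
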